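\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\sN}{\mathsf{N}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\SNR}{{\tt SNR}^*(\epsilon)}
\newcommand{\LMSE}{{\tt LMSE}}

\begin{document}

\title{Differentially Private Secure Multiplication: A Short Proof of the Optimal Trade-off}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $\sN$ nodes that multiply $\sM$ real inputs in one round, with $\epsilon$-differential privacy (DP) against any $\sT$ colluding nodes. Hu and Cadambe determined the least mean squared error of a linear decoder when $(\sM-1)\sT+1\le \sN\le \sM\sT$. We give a short proof of both halves of their result. Our decoder interpolates the node outputs and evaluates the interpolant at two points. Privacy follows from one translation of the noise, and the converse from one application of the Cauchy--Schwarz inequality. The same arguments, with an induction added, determine the optimal error for every $\sN$. It is a binomial tail probability times $\eta^{\sM}$, where $\eta$ bounds the input variances. This closes the gap that Hu and Cadambe left at $\sN=\sT+1$.
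\end{abstract}

\section{Introduction}

Secure multi-party computation lets a group of nodes evaluate a function of data that no small coalition is allowed to learn. To multiply $\sM$ inputs in one round with perfect privacy against $\sT$ colluding nodes, the classical method based on Shamir's secret sharing uses $\sM\sT+1$ nodes \cite{shamir,bgw}. Over the reals, fewer nodes suffice if the product may be approximate and the privacy requirement is relaxed to differential privacy (DP) \cite{dmns}. Cadambe, Devulapalli, Jeong and Calmon \cite{rubble} found the optimal privacy--accuracy trade-off for two inputs. Hu and Cadambe \cite{beyond} then showed that, for $\sM$ unit-variance inputs and $(\sM-1)\sT+1\le\sN\le\sM\sT$ nodes, the optimal mean squared error is
\begin{align}
\frac{1}{(1+\SNR)^{\sM}},
\end{align}
where $\SNR$ is the largest signal-to-noise ratio allowed by $\epsilon$-DP for a single noisy input.

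In this paper, we prove this theorem by three short arguments.
\begin{itemize}
\item \emph{Privacy.} We add to the encoding polynomial a polynomial that vanishes at the colluding nodes. This turns a change of input into a bounded translation of the noise. It replaces the matrix inversion, composition step, limiting argument and separate case $\sT=1$ of \cite{beyond}.
\item \emph{Accuracy.} The decoder is an explicit two-term formula. Its output is a polynomial in one small parameter $\zeta$, so it suffices to compute it at $\zeta=0$. This replaces two scale sequences tied by three limit conditions, the order estimates for the coefficients of the product polynomial, and a recursion between two families of symmetric sums.
\item \emph{Converse.} A product of $\sM$ estimation residuals is orthogonal to every node output. This replaces whitening, the construction of null vectors, tensor contractions and the determinant formula for linear estimation.
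\end{itemize}
We use no lemma proved in \cite{beyond,rubble}. The only result we quote is the single-node theorem of Geng and Viswanath \cite{gv}, which gives the value of $\SNR$. The appendices extend the arguments to every $\sN$ and are not needed for the main theorem.

\emph{Related Work:}
The closest work is \cite{beyond}, which contains the only earlier proof for general $\sM$ that we know of. Layered noise was introduced in \cite{rubble} and put in polynomial form in \cite{erasures,beyond}. Our encoder is that polynomial with different scales and evaluation points. The idea of making the decoding error a product of single-input residuals is from \cite{beyond}. So is the plan of the converse, which builds on \cite{rubble} and assigns one coalition to each input. Our residuals are the null vectors of these papers, viewed as random variables. Covering the nodes by $\sM$ coalitions is also the obstruction to perfectly private multiplication found by Barkol, Ishai and Weinreb \cite{biw}.

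Jeong, Devulapalli, Cadambe and Calmon \cite{jeong} placed evaluation points near zero, and viewed the interpolant as a remainder, for approximate coded matrix multiplication without privacy. We borrow both ideas. Our privacy proof combines the usual argument for Shamir's scheme with the usual argument for Laplace noise \cite{dmns}. The induction in Appendix~\ref{app:converse} was suggested by the exclusion of quantum product states through adaptive local measurements (see, e.g., \cite{shu}). What we add is the two-point decoder, a choice of scales that needs no limit in the privacy proof, the shorter analysis, and the trade-off for all $\sN$.

\emph{Notations:}
Sans-serif letters are system parameters, and $[a]=\{1,\dots,a\}$. For a random variable $X$, we write $\|X\|=\E[X^2]^{1/2}$, and $L^2$ is the space on which this norm is finite. Orthogonality refers to the inner product $\E[XY]$. Empty sums are $0$ and empty products are $1$.

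\section{System Model and Main Results}

We recall the model of \cite{beyond} and then state the theorems.

\subsection{System Model}

The inputs $A_1,\dots,A_{\sM}$ are independent real random variables with $\E[A_i^2]\le\eta$. Node $j\in[\sN]$ holds the \emph{shares} $\tilde A_i^{(j)}=A_i+\tilde R_i^{(j)}$, $i\in[\sM]$. The $\sM$ noise vectors $(\tilde R_i^{(j)})_{j\in[\sN]}$ are independent of one another and of the inputs. As in \cite{beyond}, inputs and noise have mean zero. Node $j$ and the decoder output, respectively,
\begin{align}
\tilde V^{(j)}=\prod_{i=1}^{\sM}\tilde A_i^{(j)},\qquad \tilde V=\sum_{j=1}^{\sN}d_j\tilde V^{(j)}.
\end{align}
A coding scheme $\mathcal C$ consists of the noise distribution and the real constants $d_j$. We call $(A_i,\tilde A_i^{(1)},\dots,\tilde A_i^{(\sN)})$ the $i$-th \emph{block}. The $\sM$ blocks are independent.

\begin{Definition}[$\sT$-node $\epsilon$-DP]
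A scheme is $\sT$-node $\epsilon$-DP if
\begin{align}\label{eq:dp}
\Prob\big((a+\tilde R_i^{(j)})_{j\in\mathcal T}\in\mathcal B\big)\le e^{\epsilon}\,\Prob\big((a'+\tilde R_i^{(j)})_{j\in\mathcal T}\in\mathcal B\big)
\end{align}
for all $i\in[\sM]$, all $\mathcal T\subseteq[\sN]$ with $|\mathcal T|\le\sT$, all reals $a,a'$ with $|a-a'|\le1$, and all Borel sets $\mathcal B$.\footnote{The definition in \cite{beyond} is written with $|\mathcal T|=\sT$, which is equivalent whenever $\sN\ge\sT$.}
\end{Definition}

\begin{Definition}[Linear mean square error]
$\LMSE(\mathcal C)$ is the supremum of $\|\tilde V-\prod_iA_i\|^2$ over all input distributions allowed above.
\end{Definition}

\subsection{Main Results}

Call a real random variable $R$ an \emph{$\epsilon$-DP noise} if $\Prob(R+c\in\mathcal B)\le e^\epsilon\,\Prob(R\in\mathcal B)$ for all $|c|\le1$ and all Borel sets $\mathcal B$. Let $\sigma^*(\epsilon)^2$ be the infimum of $\E[R^2]$ over such $R$. By \cite[Theorem 7]{gv}, the infimum is attained by a symmetric (staircase) distribution and equals\footnote{The closed form printed in \cite{beyond} differs from \eqref{eq:sigma} and appears to be a misprint. For small $\epsilon$ it is about $(2^{5/3}+1)/\epsilon^2$, which exceeds the variance $2/\epsilon^2$ of Laplace noise. Lemma~1 of \cite{beyond} identifies $\sigma^*(\epsilon)^2$ with the least variance, and we use it in that sense.}
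\begin{align}\label{eq:sigma}
\sigma^*(\epsilon)^2=\frac{2^{-2/3}e^{-2\epsilon/3}(1+e^{-\epsilon})^{2/3}+e^{-\epsilon}}{(1-e^{-\epsilon})^2}.
\end{align}
We use this formula only to see that $\sigma^*$ is positive and continuous. Put
\begin{align}
\SNR=\frac{\eta}{\sigma^*(\epsilon)^2},\qquad \theta^*=\frac{1}{1+\SNR}.
\end{align}

Throughout, $\sN,\sT,\sM$ are positive integers and $\epsilon>0$. We begin with achievability.

\begin{theorem}[{\cite[Theorem 1]{beyond}}]\label{thm:ach}
Let $(\sM-1)\sT+1\le\sN\le\sM\sT$. For every $\xi>0$, some $\sT$-node $\epsilon$-DP scheme $\mathcal C$ satisfies
\begin{align}
\LMSE(\mathcal C)\le\frac{\eta^{\sM}}{(1+\SNR)^{\sM}}+\xi.
\end{align}
\end{theorem}

Section~\ref{sec:ach} contains the proof. The matching converse is stated in \cite{beyond} with the extra hypothesis $\sM\le\sN$, which we do not need.

\begin{theorem}[{\cite[Theorem 2]{beyond}}]\label{thm:con}
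Let $\sN\le\sM\sT$. For every $\sT$-node $\epsilon$-DP scheme $\mathcal C$ and all inputs of variance exactly $\eta$,
\begin{align}
\LMSE(\mathcal C)\ge\Big\|\tilde V-\prod_{i=1}^{\sM}A_i\Big\|^2\ge\frac{\eta^{\sM}}{(1+\SNR)^{\sM}}.
\end{align}
\end{theorem}

Section~\ref{sec:con} contains the proof. To state the result for an arbitrary number of nodes, let
\begin{align}
\beta(m,k)=\sum_{\ell=k}^{m}\binom m\ell(\theta^*)^\ell(1-\theta^*)^{m-\ell}
\end{align}
be the probability of at least $k$ successes in $m$ independent trials with success probability $\theta^*$.

\begin{theorem}\label{thm:all}
For all $\sN,\sT,\sM$, the infimum of $\LMSE(\mathcal C)$ over $\sT$-node $\epsilon$-DP schemes equals $\eta^{\sM}\beta(\sM,\sK)$, where $\sK=\lceil\sN/\sT\rceil$.
\end{theorem}

Appendices~\ref{app:ach} and~\ref{app:converse} contain the proof. The case $\sK=\sM$ is the trade-off above. For $\sN=\sT+1$ we have $\sK=2$, and the optimum is
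\begin{align}
\eta^{\sM}\,\frac{(1+\SNR)^{\sM}-\sM\,\SNR^{\sM-1}-\SNR^{\sM}}{(1+\SNR)^{\sM}}.
\end{align}
Thus the upper bound in \cite[Theorem 3]{beyond} is tight for every $\epsilon$, which that paper left open.

\section{Illustrative Examples}

Two small cases show how the scheme works. The proofs do not rely on them. In both, $R_i$ is a DP noise of variance $\sigma^2$, and $\theta=\sigma^2/(\eta+\sigma^2)$.

\subsection{$\sM=2$, $\sN=2$, $\sT=1$}

Give node $j$ the shares $A_i+(1-x_j)R_i$, where $x_1\ne x_2$ are small negative numbers. The noise has only been stretched, so the shares are private. The outputs are two values of the quadratic
\[
p(x)=\big(A_1+(1-x)R_1\big)\big(A_2+(1-x)R_2\big).
\]
As $x_1,x_2\to0$, the line $g$ through these values tends to the tangent $p(x)-R_1R_2x^2$. The missing term cancels in $g(1)-\theta^2g(1/\theta)$, which therefore tends to
\[
p(1)-\theta^2p(1/\theta)=A_1A_2-Z_1Z_2,\qquad Z_i=\theta A_i-(1-\theta)R_i.
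\]
For inputs of variance $\eta$, the error $Z_1Z_2$ has second moment $(\eta\theta)^2$.

\subsection{$\sM=3$, $\sN=5$, $\sT=2$}

Now evaluate $A_i+(1-x^2)R_i+\zeta S_ix$ at $x_j=-j\zeta/5$, where $S_i$ is Laplace noise. Nodes $j$ and $k$ cannot notice the addition of a multiple of
\[
(x-x_j)(x-x_k)=(1+x_jx_k)-(1-x^2)+\zeta\,\tfrac{j+k}{5}\,x.
\]
A unit change of $A_i$ is thus hidden by moving $R_i$ by at most $1$ and $S_i$ by at most $2$, however small $\zeta$ is. If $S_i$ is wide, the second move costs little privacy. As $\zeta\to0$, the $S_i$ disappear from the product polynomial, leaving the powers $1,x^2,x^4,x^6$. The interpolant $g$ of the five outputs captures the first three, and the last cancels in $g(1)-\theta^3g(\theta^{-1/2})$.

\section{Achievability: Proof of Theorem~\ref{thm:ach}}\label{sec:ach}

\subsection{Encoding Scheme}\label{sec:enc}

Fix $\bar\epsilon\in(0,\epsilon)$ and set
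\begin{align}
\sigma^2=\sigma^*(\bar\epsilon)^2,\qquad \theta=\frac{\sigma^2}{\eta+\sigma^2},\qquad \kappa=2^{-\sT}(\epsilon-\bar\epsilon).
\end{align}
For $i\in[\sM]$, let $R_i$ be a zero-mean $\bar\epsilon$-DP noise of variance $\sigma^2$, and let $S_{i,1},\dots,S_{i,\sT-1}$ have the Laplace density $\frac\kappa2e^{-\kappa|s|}$. All these variables are independent of one another and of the inputs. For $\zeta\in(0,1]$, node $j$ receives $\tilde A_i^{(j)}=p_i(x_j)$, where
\begin{align}\label{eq:enc}
p_i(x)=A_i+(1-x^{\sT})R_i+\zeta\sum_{t=1}^{\sT-1}S_{i,t}x^t,\qquad x_j=-\frac{j\zeta}{\sN}.
\end{align}
The decoder finds the polynomial $g$ of degree less than $\sN$ with $g(x_j)=\tilde V^{(j)}$ for all $j$, and outputs
\begin{align}\label{eq:dec}
\tilde V=g(1)-\theta^{\sM}g(\theta^{-1/\sT}).
\end{align}
By Lagrange's formula, this is a linear function of the node outputs.

\subsection{Differential Privacy Analysis}\label{sec:priv}

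Fix $i$, a set $\mathcal T$ of at most $\sT$ nodes, and $a,a'$ with $|a-a'|\le1$. Let
\begin{align}
q(x)=x^{\sT-|\mathcal T|}\prod_{j\in\mathcal T}(x-x_j)=x^{\sT}+\sum_{t=0}^{\sT-1}q_tx^t.
\end{align}
All roots of $q$ lie in $[-\zeta,0]$, so $0\le q_t\le\binom{\sT}{t}\zeta$ for $t<\sT$. Put $c=(a'-a)/(1+q_0)$. Then $|c|\le1$ and
\begin{align}
c\,q(x)=(a'-a)-c\,(1-x^{\sT})+\zeta\sum_{t=1}^{\sT-1}\frac{cq_t}{\zeta}\,x^t.
\end{align}
Comparing with \eqref{eq:enc}, we see that the substitution
\begin{align}\label{eq:shift}
\big(a,\;R_i,\;(S_{i,t})_t\big)\longmapsto\big(a',\;R_i-c,\;(S_{i,t}+cq_t/\zeta)_t\big)
\end{align}
of the input and the noise adds $c\,q$ to $p_i$. It therefore leaves the shares of $\mathcal T$ unchanged.

Translating $R_i$ by $-c$ multiplies probabilities by at most $e^{\bar\epsilon}$. Translating $S_{i,t}$ by $cq_t/\zeta$ multiplies its density by at most $e^{\kappa\binom{\sT}{t}}$. By independence, the joint law of the translated noise is at most $e^{\bar\epsilon+2^{\sT}\kappa}=e^\epsilon$ times the original law. The shares of $\mathcal T$ for input $a$ equal those for input $a'$ with translated noise, so \eqref{eq:dp} holds for every $\zeta\in(0,1]$.

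\subsection{Accuracy Analysis}\label{sec:acc}

The interpolant $g$ is the remainder of $\prod_ip_i(x)$ on division by $\prod_j(x-x_j)$. Long division by a monic polynomial needs only addition, subtraction and multiplication. Hence each coefficient of $g$ has the form
\begin{align}
\sum_{U}h_U(\zeta)\,U_1\cdots U_{\sM},\qquad U_i\in\{A_i,R_i,S_{i,1},\dots,S_{i,\sT-1}\},
\end{align}
where the $h_U$ are fixed real polynomials. The norms $\|U_1\cdots U_{\sM}\|=\prod_i\|U_i\|$ are bounded uniformly over the allowed input distributions. Thus, if $g_0$ is the remainder at $\zeta=0$,
\begin{align}\label{eq:close}
\text{every coefficient of } g-g_0\text{ has norm }O(\zeta),
\end{align}
with a constant that does not depend on the input distribution.

At $\zeta=0$ the divisor is $x^{\sN}$ and the dividend is
\begin{align}\label{eq:p0}
P(x)=\prod_{i=1}^{\sM}\big(A_i+(1-x^{\sT})R_i\big),
\end{align}
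which contains only the powers $1,x^{\sT},\dots,x^{\sM\sT}$. Since $(\sM-1)\sT<\sN$, the difference $P-g_0$ is a scalar multiple of $x^{\sM\sT}$. The formula \eqref{eq:dec} sends $x^{\sM\sT}$ to $1-\theta^{\sM}\theta^{-\sM}=0$. Therefore
\begin{align}\label{eq:key}
g_0(1)-\theta^{\sM}g_0(\theta^{-1/\sT})=P(1)-\theta^{\sM}P(\theta^{-1/\sT})=\prod_{i=1}^{\sM}A_i-\prod_{i=1}^{\sM}Z_i,
\end{align}
where $Z_i=\theta A_i-(1-\theta)R_i$. The $Z_i$ are independent, and $\|Z_i\|^2\le\theta^2\eta+(1-\theta)^2\sigma^2=\eta\theta$. By \eqref{eq:close} and \eqref{eq:key},
\begin{align}
\LMSE(\mathcal C)^{1/2}\le(\eta\theta)^{\sM/2}+O(\zeta).
\end{align}
Since $\sigma^*$ is continuous, $\theta\to\theta^*$ as $\bar\epsilon\to\epsilon$. Choose $\bar\epsilon$ so that $(\eta\theta)^{\sM}<(\eta\theta^*)^{\sM}+\xi$, and then choose $\zeta$ small enough. This proves Theorem~\ref{thm:ach}.\hfill$\square$

\section{Converse: Proof of Theorem~\ref{thm:con}}\label{sec:con}

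The claim is trivial for $\eta=0$, so let every input have variance $\eta>0$. Privacy enters only through the following observation.

\begin{lemma}\label{lem:one}
If $X$ is a linear combination of the shares of $A_i$ held by at most $\sT$ nodes, then $\|A_i-X\|^2\ge\eta\theta^*$.
\end{lemma}

\begin{proof}
Write $X=cA_i+W$, where $W$ is the same linear combination of the noise variables. If $c\neq0$, then $X/c=A_i+W/c$ is a function of the shares of these nodes, so $W/c$ is an $\epsilon$-DP noise by \eqref{eq:dp}. Thus $\|W\|^2\ge c^2\sigma^*(\epsilon)^2$, and this also holds for $c=0$. By independence,
\[
\|A_i-X\|^2\ge(1-c)^2\eta+c^2\sigma^*(\epsilon)^2\ge\eta\theta^*,
\]
since the middle expression is smallest at $c=1-\theta^*$.
\end{proof}

Suppose first that the noise has finite variance. As $\sN\le\sM\sT$, we can split $[\sN]$ into sets $\mathcal S_1,\dots,\mathcal S_{\sM}$ of size at most $\sT$, some possibly empty. Let $\mathcal H_i$ be the span of $\{\tilde A_i^{(j)}:j\in\mathcal S_i\}$, and let $Z_i$ be $A_i$ minus its orthogonal projection onto $\mathcal H_i$. Then $Z_i$ is a function of block $i$, and by Lemma~\ref{lem:one},
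\begin{align}
\E[Z_i\tilde A_i^{(j)}]=0\quad(j\in\mathcal S_i),\qquad \E[Z_iA_i]=\|Z_i\|^2\ge\eta\theta^*.
\end{align}
Put $Z=\prod_iZ_i$ and $\Delta=\prod_iA_i-\tilde V$. Every node $j$ belongs to some $\mathcal S_i$, so independence of the blocks gives
\[
\E[Z\tilde V^{(j)}]=\prod_{i=1}^{\sM}\E[Z_i\tilde A_i^{(j)}]=0.
\]
Hence $\E[Z\Delta]=\prod_i\E[Z_iA_i]=\|Z\|^2$, and the Cauchy--Schwarz inequality yields
\begin{align}\label{eq:cs}
\|\Delta\|^2\ge\|Z\|^2=\prod_{i=1}^{\sM}\|Z_i\|^2\ge(\eta\theta^*)^{\sM}.
\end{align}
Together with the next remark, this proves Theorem~\ref{thm:con}.\hfill$\square$

\begin{Remark}[Noise of infinite variance]\label{rem:inf}
\normalfont
The proof in \cite{beyond} uses covariance matrices, so it assumes finite variance implicitly. The assumption can be removed as follows. Define $Z_i$ by projecting onto $\mathcal H_i\cap L^2$. The map $X\mapsto\E[Z_iX]/\|Z_i\|^2$ is defined on the finite-variance elements of the span of block $i$ and vanishes on $\mathcal H_i\cap L^2$. It therefore extends to a linear functional $\phi_i$ on the whole span that vanishes on $\mathcal H_i$. We have $\phi_i(A_i)=1$ and
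\[
\E[X^2]\ge\|Z_i\|^2\,\phi_i(X)^2
\]
for every $X$ in the span, by Cauchy--Schwarz if $X\in L^2$ and trivially otherwise. When the other blocks are fixed, $\Delta$ is linear in block $i$. By Tonelli's theorem we may thus apply this inequality for $i=1,\dots,\sM$ in turn, each time replacing the entries of block $i$ by their images under $\phi_i$. At the end every $\tilde V^{(j)}$ has become $0$ and $\prod_iA_i$ has become $1$, which gives \eqref{eq:cs}.
\end{Remark}

\section{Conclusion}

Both halves of the trade-off of \cite{beyond} come from a product of single-input residuals. The two-point decoder makes this product its error in the limit, and in any private scheme such a product is orthogonal to all node outputs. With fewer nodes, the optimal error collects all products that contain at least $\lceil\sN/\sT\rceil$ residuals, as the appendices show. Like \cite{beyond}, we work with linear decoders and exact real arithmetic. Nonlinear decoders and finite precision are not addressed here.

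\appendices

\section{Achievability Proof (Arbitrary $\sN$)}\label{app:ach}

We keep the encoder \eqref{eq:enc}. Neither Section~\ref{sec:priv} nor \eqref{eq:close} used any restriction on $\sN$, so only the decoder must change. Let
\[
Y_i=A_i+R_i,\qquad \hat A_i=(1-\theta)Y_i,\qquad Z_i=\theta Y_i-R_i,
\]
so that $A_i=\hat A_i+Z_i$. Write \eqref{eq:p0} as $P(x)=\prod_i(Y_i-x^{\sT}R_i)=\sum_{k}C_kx^{k\sT}$, with $C_k=0$ for $k>\sM$. By homogeneity,
\begin{align}
\prod_{i=1}^{\sM}(\hat A_i+yZ_i)=\prod_{i=1}^{\sM}\big((1-\theta+\theta y)Y_i-yR_i\big)=\sum_{k=0}^{\sM}C_k\,y^k(1-\theta+\theta y)^{\sM-k}.
\end{align}
For $\mathcal I\subseteq[\sM]$, let $Q_{\mathcal I}=\prod_{i\in\mathcal I}Z_i\prod_{i\notin\mathcal I}\hat A_i$. Adding the coefficients of $y^0,\dots,y^{\sK-1}$ on both sides gives
\begin{align}
\sum_{|\mathcal I|<\sK}Q_{\mathcal I}=\sum_{k<\sK}w_kC_k
\end{align}
with deterministic weights $w_k$. For $k<\sK$ we have $k\sT<\sN$, so $C_k$ is the coefficient of $x^{k\sT}$ in $g_0$. Let the decoder apply the weights $w_k$ to the corresponding coefficients of $g$. By \eqref{eq:close}, its error $\prod_iA_i-\tilde V$ is within $O(\zeta)$ in norm of $\sum_{|\mathcal I|\ge\sK}Q_{\mathcal I}$.

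This sum is a fixed linear combination of the products $U_1\cdots U_{\sM}$ with $U_i\in\{A_i,R_i\}$. These products are pairwise orthogonal, so the norm of the sum is largest when all inputs have variance $\eta$. In that case $\E[\hat A_iZ_i]=0$, $\|Z_i\|^2=\eta\theta$ and $\|\hat A_i\|^2=\eta(1-\theta)$. The $Q_{\mathcal I}$ are then pairwise orthogonal, and
\begin{align}
\Big\|\sum_{|\mathcal I|\ge\sK}Q_{\mathcal I}\Big\|^2=\eta^{\sM}\sum_{\ell=\sK}^{\sM}\binom{\sM}{\ell}\theta^\ell(1-\theta)^{\sM-\ell}.
\end{align}
Letting $\zeta\to0$ and then $\bar\epsilon\to\epsilon$ proves the upper bound in Theorem~\ref{thm:all}.\hfill$\square$

\section{Converse Proof (Arbitrary $\sN$)}\label{app:converse}

Again let every input have variance $\eta>0$. For $0\le m\le\sM$ and $\vec d\in\mathbb R^{\sN}$, put
\[
\Delta_m(\vec d\,)=\prod_{i=1}^mA_i-\sum_{j=1}^{\sN}d_j\prod_{i=1}^m\tilde A_i^{(j)}.
\]
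We show by induction on $m$ that, for every integer $k\ge0$,
\begin{align}\label{eq:claim}
\|\Delta_m(\vec d\,)\|^2\ge\eta^m\beta(m,k)\quad\text{if $\vec d$ has at most $k\sT$ nonzero entries.}
\end{align}
The case $m=\sM$, $k=\sK$ is the lower bound in Theorem~\ref{thm:all}. If $k=0$, both sides of \eqref{eq:claim} equal $\eta^m$. If $m=0<k$, the right side is zero.

Let $m,k\ge1$. Choose a set $\mathcal S$ of at most $\sT$ nodes outside which $\vec d$ has at most $(k-1)\sT$ nonzero entries. Write $A_m=\hat A+Z$, where $\hat A$ is the projection of $A_m$ onto the finite-variance linear combinations of $\{\tilde A_m^{(j)}:j\in\mathcal S\}$. By Lemma~\ref{lem:one},
\[
\|Z\|^2=\eta\tau,\qquad \|\hat A\|^2=\eta(1-\tau)\qquad\text{for some }\tau\in[\theta^*,1].
\]
On the span of block $m$, define $\phi(X)=\E[ZX]/\|Z\|^2$ and $\psi(X)=\E[\hat AX]/\|\hat A\|^2$. If the span contains elements of infinite variance, extend $\phi$ to them as in Remark~\ref{rem:inf}, and extend $\psi$ linearly in any way. If $\hat A=0$, take $\psi=\phi$. Then $\phi(A_m)=\psi(A_m)=1$, and $\phi(\tilde A_m^{(j)})=0$ for $j\in\mathcal S$. Since $Z$ and $\hat A$ are orthogonal, Bessel's inequality gives
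\begin{align}
\E[X^2]\ge\eta\tau\,\phi(X)^2+\eta(1-\tau)\,\psi(X)^2
\end{align}
for every $X$ in the span. Apply this to $\Delta_m(\vec d\,)$ with the first $m-1$ blocks fixed, and then average over those blocks:
\begin{align}
\|\Delta_m(\vec d\,)\|^2\ge\eta\tau\,\|\Delta_{m-1}(\vec u)\|^2+\eta(1-\tau)\,\|\Delta_{m-1}(\vec v)\|^2,
\end{align}
where $u_j=d_j\phi(\tilde A_m^{(j)})$ and $v_j=d_j\psi(\tilde A_m^{(j)})$. The vector $\vec u$ has at most $(k-1)\sT$ nonzero entries, and $\vec v$ has at most $k\sT$. By the induction hypothesis,
\begin{align}
\eta^{-m}\|\Delta_m(\vec d\,)\|^2&\ge\tau\,\beta(m-1,k-1)+(1-\tau)\,\beta(m-1,k)\nonumber\\
&\ge\theta^*\beta(m-1,k-1)+(1-\theta^*)\,\beta(m-1,k)=\beta(m,k).
\end{align}
The second inequality uses $\tau\ge\theta^*$ and $\beta(m-1,k-1)\ge\beta(m-1,k)$. The equality follows by conditioning on the last trial. This proves \eqref{eq:claim}.\hfill$\square$

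\end{document}
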